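\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\ind}{\operatorname{ind}}
\title{Infinite generation of Kasparov's representation ring via the nilpotent cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}
We show that Kasparov's representation ring of a simple Lie group need not be Noetherian; it fails to be so for $Sp(n,1)$ as soon as $n\geq 3$. Fix a connected noncompact simple linear Lie group $G$, with maximal compact subgroup $K$. A Fredholm representation of $G$ is a pair of unitary representations together with a Fredholm operator that intertwines them modulo compact operators. Their homotopy classes form the commutative ring $R(G)=KK^G(\C,\C)$ of \cite{K88}, \cite{K95}, the ring of scalars of equivariant $KK$-theory. Kasparov's idempotent $\gamma$ cuts out a factor isomorphic to $R(K)$, and this factor is a finitely generated ring by \cite{Se}. The problem is to describe the other factor. It is zero for $SO(n,1)$ by \cite{K84} and for $SU(n,1)$ by \cite{JK}; see also \cite{HK}. The remaining groups have property (T). For them, counting invariant vectors gives a character of $R(G)$ with value $1$ on $1-\gamma$, so that $R(G)$ contains $R(K)\times\Z$. To our knowledge it has remained open whether $R(G)$ can have any further element, and whether it is always finitely generated. Work on these groups has mostly gone around the factor $(1-\gamma)R(G)$ by allowing non-unitary representations (\cite{Ju}, and the survey \cite{GJV}), or has restricted attention to finitely summable cycles (\cite{Pu}). We settle both questions. For $Sp(n,1)$ with $n\geq 3$, for $F_{4(-20)}$, and in higher rank for $SL(3,\mathbb H)$ and $E_{6(-26)}$, the quotient of $R(G)$ by $R(K)\times\Z$ has infinite rank, and the kernel of the above character is not a finitely generated ideal.

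The new elements come from a lifting theorem, stated in \ref{statement}, which holds when $G$ has real rank one or restricted root system $A_2$. A Fredholm representation defines a $K$-homology class of the full $C^*$-algebra of $G$. A $K$-homology cycle, however, only has to be Fredholm on each $K$-type separately. For instance an infinite-dimensional irreducible unitary representation, with the zero operator, is such a cycle and is not a Fredholm representation. We prove that, after multiplication by $1-\gamma$, every $K$-homology class with bounded infinitesimal character comes from $R(G)$. Each isolated non-tempered point of the unitary dual therefore gives an element of $R(G)$, just as the trivial representation gives $1-\gamma$, and Vogan's theorem \cite{Vo} supplies infinitely many such points. We do not compute $R(G)$ completely. Nor do we decide whether it is Noetherian for the groups with property (T) outside the above list; in rank one only $Sp(2,1)$ is left.

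The proof compares the two kinds of cycles by means of pseudodifferential operators on $G$. The obstruction to lifting lives on the sphere of $\g^*$, and a bound on the infinitesimal character confines it to the nilpotent directions, as in Howe's theory of wave front sets \cite{Ho}. For our groups the action on these directions is amenable, so $1-\gamma$ kills the obstruction by Tu's theorem \cite{Tu}. Amenability at infinity was already used modulo compact operators by Skandalis \cite{Sk}, for lattices in $Sp(n,1)$. The delicate point is that the symbol sequence must give an exact sequence in $KK^G$, and equivariant extensions need not do so even when they are commutative (cf. \cite{HLS}). We use amenability a second time, in \ref{section}, to construct an equivariant section. That construction combines Arveson's patching argument \cite{Ar} with the stabilization by $L^2(G)$ of \cite{BS} and \cite{Th}; asymptotically equivariant sections for amenable groups are studied in \cite{FGT}.

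\tableofcontents

\section{General notation\label{notation}}
Throughout, $G$ and $K$ are as in the introduction. We identify the Lie algebra $\g$ with $\g^*$ by the Killing form. We write $\mathbb S=(\g^*-\{0\})/\R_{>0}$ for the sphere of rays and $\Sigma\subset\mathbb S$ for the closed subset of nilpotent rays. Thus $\Sigma$ is the set of common zeros of the homogeneous invariant polynomials of positive degree. It is a finite union of $G$-orbits.

The full $C^*$-algebra is $C^*(G)$. It is liminal, and its spectrum is the unitary dual $\widehat G$. The trivial representation is written $t:C^*(G)\to\C$. A unitary representation is tempered if it is weakly contained in the regular representation $\lambda$; its tensor product with any unitary representation is then tempered. We write $\mathfrak z$ for the centre of the enveloping algebra of $\g_\C$, and $\chi_\pi$ for the infinitesimal character of $\pi\in\widehat G$. For $z\in\mathfrak z$ the function $\pi\mapsto\chi_\pi(z)$ is continuous on $\widehat G$ (\cite{BD}). We say that a quotient $q:C^*(G)\to A$ has \emph{bounded infinitesimal character} if each of these functions is bounded on the spectrum of $A$. An example is the quotient $\pi:C^*(G)\to\mathcal K(H_\pi)$ given by an irreducible representation.

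A $G$-algebra is a separable $C^*$-algebra with a pointwise norm-continuous action of $G$. If $D$ is a unital $G$-algebra, $[1_D]\in KK^G(\C,D)$ is the class of the unit map. Crossed products are full, and $j^G:KK^G(B,B')\to KK(B\rtimes G,B'\rtimes G)$ is descent (\cite{K88}, 3.11). Kasparov products are written $\otimes$ and composed from left to right. We put $\mathcal K_G=\mathcal K(L^2(G))$, with $G$ acting by conjugation by $\lambda$.

\medskip
\noindent{\bf The hypothesis on the group.}
We say that $G$ satisfies $(\mathcal H)$ if it has real rank one or if its restricted root system is of type $A_2$. In the second case $G$ is locally isomorphic to $SL(3,\R)$, $SL(3,\C)$, $SL(3,\mathbb H)$ or $E_{6(-26)}$.

\section{Background on equivariant $KK$-theory and on the unitary dual}
\subsection{The ring $R(G)$ and the element $\gamma$\label{gamma}}
A cycle for $R(G)$ is a separable graded Hilbert space $H$, with a unitary representation $U$ preserving the grading and an odd self-adjoint bounded operator $F$. One requires that $F^2-1$ be compact and that $g\mapsto U_gFU_g^{-1}-F$ be a norm-continuous function with compact values. The product of two classes is represented on the tensor product of the underlying representations.

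We use the following properties of the idempotent $\gamma\in R(G)$ (\cite{K88}, \S5). Restriction $R(G)\to R(K)$ is surjective, with kernel $(1-\gamma)R(G)$. The class $\gamma$ is represented on the square-integrable differential forms on $G/K$, which form a tempered representation. Finally $\gamma$ acts as the identity on $KK^G(P,P)$ for every proper $G$-algebra $P$.

\subsection{Exact sequences\label{exact}}
Let $0\to I\to D\to B\to0$ be an extension of $G$-algebras. If it has an equivariant completely positive contractive section, then
$$
KK^G(\C,I)\longrightarrow KK^G(\C,D)\longrightarrow KK^G(\C,B)
$$
is exact; see \cite{BS}, \S7, or \cite{Ec}, Definition 3.27 and the results following it. Tensoring with $\mathcal K_G$ is a natural equivariant Morita equivalence. So the conclusion also holds if only the map $\mathcal K_G\otimes D\to\mathcal K_G\otimes B$ has such a section.

\subsection{Amenable actions\label{amenable}}
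Let $Y$ be a compact metrizable $G$-space. The action is amenable if the Hilbert $C(Y)$-module $L^2(G)\otimes C(Y)$, with the diagonal action, contains vectors $\xi_n$ such that $\langle\xi_n,\xi_n\rangle=1$ and $\Vert g\xi_n-\xi_n\Vert\to0$ uniformly on compact subsets of $G$ (\cite{AR}). This property passes to closed invariant subsets.

An action on $Y$ with finitely many orbits and amenable stabilizers is amenable. Indeed the action on each orbit is amenable (\cite{AR}, 2.2), and approximate invariant means on the orbits fit together into a Borel approximate invariant mean on $Y$. By Renault's theorem \cite{Re}, Borel amenability implies topological amenability for a $\sigma$-compact locally compact groupoid with a Haar system.

\begin{lem}\label{tu}
If $G$ acts amenably on $Y$, then $(1-\gamma)\otimes[1_{C(Y)}]=0$ in $KK^G(\C,C(Y))$.
\end{lem}
This is a known consequence of \cite{Tu}, Th\'eor\`eme 9.3. According to that theorem, the identity of $C(Y)$ factors through a proper algebra $P$ in the equivariant $KK$-theory of the amenable groupoid $G\ltimes Y$. Forgetting $Y$, we get a factorization in $KK^G$ through a proper $G$-algebra. Since $1-\gamma$ kills the identity of $P$, it kills that of $C(Y)$.

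\subsection{Pseudodifferential multipliers\label{psido}}
For $d\in\Z$, let $\mathcal P^d$ be the space of compactly supported distributions on $G$ whose convolution operator is a classical pseudodifferential operator of order $d$. The principal symbol of such a distribution is a homogeneous function of degree $d$ on $\g^*-\{0\}$. Every smooth homogeneous function occurs, and symbols multiply under convolution. The elements of order at most $d$ of the enveloping algebra belong to $\mathcal P^d$.

The elements of $\mathcal P^0$ are multipliers of the full algebra $C^*(G)$, and those of negative order belong to $C^*(G)$. If $\Psi$ is the closure of $\mathcal P^0$ in $M(C^*(G))$, the principal symbol gives an exact sequence
$$
0\longrightarrow C^*(G)\longrightarrow\Psi\longrightarrow C(\mathbb S)\longrightarrow0 .
$$
All this holds for Lie groupoids; see \cite{Va}.

Conjugation by $G$ preserves $\mathcal P^0$ and induces the coadjoint action on symbols. For $X\in\g$ and $Q\in\mathcal P^0$, the commutator $[X,Q]$ has zero symbol in degree one, so it lies in $\mathcal P^0$. Hence
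$$
\Vert \exp(X)\,Q\exp(-X)-Q\Vert\leq\Vert[X,Q]\Vert .
$$
As $[X,Q]$ is linear in $X$, the action on $\Psi$ is continuous. The sequence above is therefore an extension of $G$-algebras.

\subsection{Isolated representations\label{vogan}}
Let $T_0\subset K$ be a circle group. Assume that its centralizer $L$ in $G$ is locally isomorphic to $T_0\times S$, where $S$ is simple, noncompact, and not locally isomorphic to any $SO(m,1)$ or $SU(m,1)$. A generator of the Lie algebra of $T_0$ defines a $\theta$-stable parabolic subalgebra $\mathfrak q=\mathfrak l_\C+\mathfrak u$. For an integer $r\geq1$, let $\pi_r=A_{\mathfrak q}(2r\rho(\mathfrak u))$ be the irreducible unitary representation attached to $\mathfrak q$ and to the $r$-th power of the character $\bigwedge^{\rm top}\mathfrak u$ of $L$.

\begin{prop}\label{isolated}
The $\pi_r$ are pairwise inequivalent, non-tempered, and isolated in $\widehat G$.
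\end{prop}
They are inequivalent because their infinitesimal characters $\Lambda_r=2r\rho(\mathfrak u)+\rho$ are distinct. They are not tempered because $[L,L]$ is noncompact (\cite{VZ}, Theorem 6.16). Isolation is a case of Vogan's theorem (\cite{Vo}, Theorem A.10), which applies under four conditions: $L$ has no compact simple factor; $L$ has compact centre; $L$ has no factor locally isomorphic to $SO(m,1)$ or $SU(m,1)$; and $\langle\beta^\vee,\Lambda_r\rangle\neq1$ for each noncompact imaginary simple root $\beta$ orthogonal to the roots of $L$. The first three hold by assumption. The last holds because $\langle\beta^\vee,\Lambda_r\rangle>1$ for every simple root $\beta$ in $\mathfrak u$.

\section{Definition of the indices and statement of the theorems}
\subsection{The indices\label{indices}}
The ring $R(G)$ acts on $K^0(C^*(G))=KK(C^*(G),\C)$ by $x\cdot y=j^G(x)\otimes y$. We define an $R(G)$-linear map
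$$
j:R(G)\longrightarrow K^0(C^*(G)),\qquad j(x)=j^G(x)\otimes[t].
$$
It sends the class of $(H,U,F)$ to the class of the same triple, with $U$ integrated to a representation of $C^*(G)$.

Let $\mathcal I(G)$ be the set of isolated points of $\widehat G$ that are not tempered. For $\pi\in\mathcal I(G)$ the set $\{\pi\}$ is open and closed, so $\mathcal K(H_\pi)$ is a direct summand of $C^*(G)$. Choose a projection $p_\pi$ of rank one in this summand and put
$$
\ind_\pi(x)=\langle[p_\pi],j(x)\rangle\in\Z .
$$
This is the index of the compression of $F$ to $U(p_\pi)H$. The projection $p_\pi$ acts by zero in every tempered representation. Hence $[p_\pi]$ pairs to zero with every cycle whose underlying representation is tempered.

If $G$ has property (T), the trivial representation belongs to $\mathcal I(G)$. We then write $\varepsilon=\ind_t$ and $\m=\ker\varepsilon$. We check in \ref{properties} that $\varepsilon$ is a ring homomorphism.

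\subsection{Statements and outline of the proof\label{statement}}
\begin{thm}\label{lifting}
Assume $(\mathcal H)$, and let $q:C^*(G)\to A$ be a quotient with bounded infinitesimal character. For every $y\in K^0(A)$ there is $x\in(1-\gamma)R(G)$ such that $j(x)=(1-\gamma)\cdot q^*y$.
\end{thm}

\begin{thm}\label{main}
Let $G$ be locally isomorphic to $Sp(n,1)$ with $n\geq3$, to $F_{4(-20)}$, to $SL(3,\mathbb H)$ or to $E_{6(-26)}$.

(i) The kernel of the homomorphism $R(G)\to R(K)\times\Z$ given by restriction and $\varepsilon$ is an abelian group of infinite rank.

(ii) The group $\m/\m^2$ has infinite rank. In particular the ideal $\m$ is not finitely generated, and the ring $R(G)$ is neither Noetherian nor finitely generated.
\end{thm}

To prove the first theorem, we let $G$ act on $A$ by conjugation and embed $A$ as an ideal in the image $D$ of $\Psi$ in $M(A)$. Unlike $A$, the algebra $D$ always has a unit, and so it carries the class $(1-\gamma)\otimes[1_D]$. We want this class to come from $A$. The quotient $D/A$ is the algebra of functions on a closed subset of $\Sigma$ (\ref{reduction}), on which the action is amenable (\ref{nilpotent}). The class therefore vanishes in the quotient, and the section constructed in \ref{section} allows us to lift it. In \ref{consequence} we pair the lift with $y$ and compute the result.

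Applied to an isolated representation $\pi$, this gives an element of $R(G)$ with index $1$ at $\pi$ and $0$ at the other points of $\mathcal I(G)$. The second theorem follows because all the indices vanish on a fixed power of $\m$, as we now show.

\subsection{Properties of the indices\label{properties}}
\begin{lem}\label{power}
Assume that $G$ has property (T).

(i) The subgroup $\m$ consists of the classes that can be represented without nonzero invariant vectors. It is an ideal, and $\varepsilon$ identifies the ring $R(G)/\m$ with $\Z$.

(ii) There is an integer $k$ such that $\ind_\pi(\m^k)=0$ for all $\pi\in\mathcal I(G)$.
\end{lem}
Let $\m'$ be the subgroup of classes that can be represented without nonzero invariant vectors. By the Howe--Moore theorem, a unitary representation without such vectors has coefficients tending to zero at infinity. The same is then true of its tensor product with any unitary representation, so $\m'$ is an ideal. Let $(H,U,F)$ represent $x\in R(G)$. The operator $U(p_t)$ is the projection onto $H^G$, and it commutes with $F$ modulo compact operators. Splitting the cycle along this projection gives $x\in\varepsilon(x)\cdot1+\m'$. Since $\varepsilon(\m')=0$ and $\varepsilon(1)=1$, we obtain (i).

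By Cowling's theorem (\cite{Co}, 2.4.2 and 2.5.2) there is $p<\infty$, depending only on $G$, such that every unitary representation without nonzero invariant vectors has coefficients in $L^p(G)$ on a dense subspace. Take $k\geq p/2$. A tensor product of $k$ such representations has square-integrable coefficients on a dense subspace, so it is tempered. Thus a product of $k$ elements of $\m$ is represented on a tempered representation, and (ii) follows from \ref{indices}.

\section{Proof}
\subsection{A lemma on nilpotent elements\label{nilpotent}}
\begin{lem}\label{sigma}
Under $(\mathcal H)$, the action of $G$ on $\Sigma$ is amenable.
\end{lem}
By \ref{amenable} it is enough to show that the stabilizer of the ray through a nonzero nilpotent element $X$ is amenable. This stabilizer is an extension of $\R_{>0}$ by the centralizer of $X$. Complete $X$ to an $\mathfrak{sl}_2$-triple with semisimple element $h$. The centralizer of $X$ is the semidirect product of a unipotent group and the centralizer $C$ of the triple, and $C$ is reductive with finitely many components.

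Suppose that $C$ is not amenable. Its Lie algebra then contains a second $\mathfrak{sl}_2(\R)$, commuting with the first, with semisimple element $h'$. The elements $h,h'$ span a two-dimensional $\R$-split abelian subalgebra $\mathfrak a$, which is impossible in real rank one. In the case $A_2$, the subalgebra $\mathfrak a$ is maximal split, and the product of the Weyl elements of the two triples acts on it by $-1$. But $-1$ is not in the Weyl group of $A_2$. This proves the lemma, which is the only place where $(\mathcal H)$ is used.

\subsection{Reduction to the nilpotent cone\label{reduction}}
Let $q:C^*(G)\to A$ be a quotient with bounded infinitesimal character. We extend $q$ to multipliers, write $U_g\in M(A)$ for the image of $g\in G$, and put $D=q(\Psi)$. Under conjugation by the $U_g$, this is a unital $G$-algebra containing $A$ as an invariant ideal.

\begin{lem}\label{support}
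There is a closed invariant subset $Y\subset\Sigma$ such that $D/A\simeq C(Y)$ as $G$-algebras.
\end{lem}
By \ref{psido}, $D/A$ is an equivariant quotient of $C(\mathbb S)$. It is therefore $C(Y)$ for a closed invariant subset $Y\subset\mathbb S$. Let $P$ be a homogeneous invariant polynomial on $\g^*$ of degree $d>0$. By symmetrization there is $z\in\mathfrak z$ of order $d$ with principal symbol $P$. Choose a Euclidean norm on $\g^*$ and an element $Q\in\mathcal P^{-d}$ with symbol $\vert\xi\vert^{-d}$. Then $Qz\in\mathcal P^0$ has symbol $P(\xi)\vert\xi\vert^{-d}$.

For every $\pi$ in the spectrum of $A$, we have $\pi(Qz)=\chi_\pi(z)\pi(Q)$, as one sees on smooth vectors. The function $\pi\mapsto\chi_\pi(z)$ is continuous and bounded on this spectrum. By the Dauns--Hofmann theorem it defines a central multiplier $c$ of $A$, and $q(Qz)=c\,q(Q)$. Since $Q\in C^*(G)$, it follows that $q(Qz)\in A$. Hence $P$ vanishes on $Y$. As $P$ was arbitrary, $Y\subset\Sigma$.

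\subsection{Construction of an equivariant section\label{section}}
\begin{prop}\label{split}
Let $I$ be a $G$-algebra, and let $D\subset M(I)$ be an invariant subalgebra containing $I$ and $1$ which is itself a $G$-algebra. Assume that $D/I=C(Y)$ and that $G$ acts amenably on $Y$. Then $\mathcal K_G\otimes D\to\mathcal K_G\otimes C(Y)$ has an equivariant completely positive contractive section.
\end{prop}
We may assume $Y$ nonempty. Write $\alpha$ for the action on $D$ and on $C(Y)$. Let $E$ be the Hilbert $D$-module $L^2(G)\otimes D$, with the action $(g\eta)(h)=\alpha_g(\eta(g^{-1}h))$. We have $EI=L^2(G)\otimes I$ and $E/EI=L^2(G)\otimes C(Y)$.

By the Choi--Effros theorem there is a unital completely positive section $s_0:C(Y)\to D$, in general not equivariant. For $f\in C(Y)$, let $S(f)$ be the operator on $E$ of multiplication by the bounded continuous function
$$
h\longmapsto\alpha_h\bigl(s_0(\alpha_h^{-1}f)\bigr).
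$$
The map $S$ is unital, completely positive and equivariant. On $E/EI$, the operator $S(f)$ induces multiplication by $f$. We shall compress $S$ by an operator that is invariant modulo $I$.

Fix an increasing sequence of compact sets $C_n$ whose interiors cover $G$, and a dense sequence $(f_i)$ in $C(Y)$. By amenability there are $\xi_n\in E/EI$ with $\langle\xi_n,\xi_n\rangle=1$ and $\sup_{g\in C_n}\Vert g\xi_n-\xi_n\Vert<2^{-n}$. Lift $\xi_n$ to $\eta_n\in E$ with $\Vert\eta_n\Vert\leq1$. Then, for all $f$,
$$
k_n(f):=\langle\eta_n,S(f)\eta_n\rangle-s_0(f)\in I .
$$
By \cite{K88}, Lemma 1.4, the ideal $I$ has an increasing countable approximate unit of positive contractions which is quasi-central for $D$ and asymptotically invariant, uniformly on compact subsets of $G$. We claim that it has a subsequence $(u_n)_{n\geq1}$ with the following property. Put $u_0=0$ and $\varphi_n=(u_n-u_{n-1})^{1/2}$. Then, for $n\geq2$, $g\in C_n$ and $i\leq n$,
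$$
\Vert(g\eta_n-\eta_n)\varphi_n\Vert\leq2^{-n},\qquad\Vert k_n(f_i)\varphi_n\Vert\leq2^{-n},\eqno(1)
$$
$$
\Vert\alpha_g(\varphi_n)-\varphi_n\Vert\leq2^{-n},\qquad\Vert[s_0(f_i),\varphi_n]\Vert\leq2^{-n}.\eqno(2)
$$
Indeed $\varphi_n^2\leq1-u_{n-1}$, so $\Vert\zeta\varphi_n\Vert\leq\Vert\zeta(1-u_{n-1})^{1/2}\Vert$ for $\zeta$ in $E$ or in $D$. As $u$ runs through the approximate unit, $\Vert\zeta(1-u)^{1/2}\Vert$ tends to the norm of the image of $\zeta$ in the quotient, uniformly for $\zeta$ in a compact set. Thus (1) holds once $u_{n-1}$ is far enough along. Approximating the square root by polynomials on $[0,1]$, we see that (2) holds once both $u_{n-1}$ and $u_n$ are far enough along. The subsequence can therefore be chosen inductively.

Put $v_n=\eta_n\varphi_n\in EI$, and let $\mathcal E$ be the Hilbert $I$-module $\bigoplus_{n\geq1}EI$. Both $G$ and the operators $S(f)$ act diagonally on $\mathcal E$. We have $\langle v_n,v_n\rangle\leq\varphi_n^2$, and $\sum\varphi_n^2$ converges strictly to $1$. Hence
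$$
V:I\longrightarrow\mathcal E,\qquad Va=(v_na)_n,
$$
is an adjointable contraction. Its translate by $g\in G$ is $V_g:a\mapsto((gv_n)a)_n$. Now
$$
gv_n-v_n=(g\eta_n)(\alpha_g(\varphi_n)-\varphi_n)+(g\eta_n-\eta_n)\varphi_n ,
$$
and by (1) and (2) this has norm at most $2^{1-n}$ for $g\in C_n$, $n\geq2$. The sequence $(gv_n-v_n)_n$ is therefore an element of $\mathcal E$ depending continuously on $g$. In other words,
$$
g\longmapsto V_g-V\ \hbox{ is a norm-continuous map from $G$ to }\mathcal K(I,\mathcal E).\eqno(3)
$$
Next we have, with strict convergence,
$$
V^*S(f)V-s_0(f)=\sum_n\varphi_n[s_0(f),\varphi_n]+\sum_n\varphi_nk_n(f)\varphi_n .
$$
For $f=f_i$, both series converge in norm by (1) and (2), and their terms lie in $I$. By density the left side lies in $I$ for every $f$. Together with (3), this shows that
$$
B_f(g,g'):=V_g^*S(f)V_{g'}\in s_0(f)+I\subset D,\eqno(4)
$$
and that $B_f$ is norm-continuous on $G\times G$.

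Let $\widetilde V:L^2(G)\otimes I\to L^2(G)\otimes\mathcal E$ be multiplication by the function $g\mapsto V_g$. It is an adjointable contraction. It is exactly equivariant for the diagonal actions, since the translate of $V_{h^{-1}g}$ by $h$ is $V_g$. The formula
$$
s(a)=\widetilde V^*\,(\mathrm{id}\otimes S)(a)\,\widetilde V
$$
thus defines an equivariant completely positive contraction from $\mathcal K_G\otimes C(Y)$ to $M(\mathcal K_G\otimes I)$. Take $a=\kappa\otimes f$, where $\kappa$ is the integral operator given by a kernel in $C_c(G\times G)$. Then $s(a)$ is the integral operator with kernel $\kappa(g,g')B_f(g,g')$. By (4) this kernel belongs to $C_c(G\times G,D)$ and reduces to $\kappa(g,g')f$ modulo $I$. So $s(a)$ belongs to $\mathcal K_G\otimes D$ and maps to $a$. These elements $a$ span a dense subspace, and $s$ is the required section.

\subsection{Consequence for $K$-homology\label{consequence}}
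We prove Theorem \ref{lifting}, with the notation of \ref{reduction}. Write $A^{\rm ad}$ for $A$ with the conjugation action, $A^{\rm tr}$ for $A$ with the trivial action, and $\iota:A^{\rm ad}\to D$ for the inclusion. By Lemmas \ref{sigma} and \ref{support}, we have $D/A=C(Y)$ with $G$ acting amenably on $Y$. By Proposition \ref{split} and \ref{exact}, the sequence
$$
KK^G(\C,A^{\rm ad})\longrightarrow KK^G(\C,D)\longrightarrow KK^G(\C,C(Y))
$$
is exact. By Lemma \ref{tu}, the class $(1-\gamma)\otimes[1_D]$ maps to zero on the right. Hence there is $\omega\in KK^G(\C,A^{\rm ad})$ such that
$$
\omega\otimes[\iota]=(1-\gamma)\otimes[1_D].\eqno(1)
$$

Consider $A$ as a Hilbert module over $A^{\rm tr}$. Let $A^{\rm ad}$ act on it by left multiplication, and let $g\in G$ act by left multiplication by $U_g$. With the zero operator, this defines a class $b\in KK^G(A^{\rm ad},A^{\rm tr})$. We regard $y$ as an element of $KK^G(A^{\rm tr},\C)$, with trivial action, and put
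$$
x'=\omega\otimes b\otimes y\in R(G).
$$

To compute $j(x')$ we use two homomorphisms. The first is
$$
e=\mathrm{id}\otimes t:\ A^{\rm tr}\rtimes G=A\otimes_{\max}C^*(G)\longrightarrow A.
$$
The second is the integrated form $\mu$ of the covariant pair consisting of the inclusion $D\subset M(A)$ and $U$. For $d\in D$ and $f\in C^*(G)$, it sends $df\in D\rtimes G$ to $d\,q(f)$. So $\mu$ takes its values in $A$, and its composite with the map $C^*(G)\to D\rtimes G$ induced by the unit is $q$.

Since $G$ acts trivially on $y$, we have $j^G(y)\otimes[t]=[e]\otimes y$. The class $j^G(b)\otimes[e]$ is represented by the Hilbert $A$-module $A$, on which $A^{\rm ad}\rtimes G$ acts by the integrated form of left multiplication and $U$. Therefore $j^G(b)\otimes[e]=j^G([\iota])\otimes[\mu]$. Using (1) and the multiplicativity of descent, we find
\begin{align*}
j(x')&=j^G(\omega)\otimes j^G(b)\otimes[e]\otimes y\\
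&=j^G(\omega\otimes[\iota])\otimes[\mu]\otimes y\\
&=j^G(1-\gamma)\otimes j^G([1_D])\otimes[\mu]\otimes y\\
&=j^G(1-\gamma)\otimes[q]\otimes y=(1-\gamma)\cdot q^*y .
\end{align*}
As $j$ is $R(G)$-linear and $1-\gamma$ is idempotent, $x=(1-\gamma)x'$ has the same image under $j$. This proves Theorem \ref{lifting}.

\begin{cor}\label{dual}
Assume $(\mathcal H)$. For each $\pi\in\mathcal I(G)$ there is $x_\pi\in(1-\gamma)R(G)$ such that $\ind_\pi(x_\pi)=1$ and $\ind_{\pi'}(x_\pi)=0$ for all $\pi'\neq\pi$ in $\mathcal I(G)$.
\end{cor}
Apply the theorem to $A=\mathcal K(H_\pi)$ and to the class $y$ of its identity representation. We obtain $x_\pi$ with $j(x_\pi)=[\pi]-\gamma\cdot[\pi]$. The pairing of $[p_{\pi'}]$ with $[\pi]$ is the rank of $\pi(p_{\pi'})$, which is $1$ if $\pi'=\pi$ and $0$ otherwise. The class $\gamma\cdot[\pi]$ is represented on the tensor product of $\pi$ with the tempered representation of \ref{gamma}, so its pairing with $[p_{\pi'}]$ is zero.

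\subsection{End of the proof of infinite generation}
Let $G$ be one of the groups of Theorem \ref{main}. It satisfies $(\mathcal H)$ and has property (T). We first exhibit a circle $T_0$ as in \ref{vogan}. This is a question about Lie algebras, and any circle can be conjugated into $K$.

In $Sp(n,1)$, take a circle in the first factor of $Sp(1)\times Sp(n-1,1)$. Its centralizer is $U(1)\times Sp(n-1,1)$, which is suitable since $n-1\geq2$.

In $SL(3,\mathbb H)$, take the scalar matrices $e^{i\theta}$. The centralizer is the group of $g\in GL(3,\C)$ with $\vert\det g\vert=1$, and $S=SL(3,\C)$.

The algebras $\mathfrak f_{4(-20)}$ and $\mathfrak e_{6(-26)}$ have symmetric subalgebras $\mathfrak{su}(2)\oplus\mathfrak{sp}(2,1)$ and $\mathfrak{su}(2)\oplus\mathfrak{sl}(3,\mathbb H)$ respectively (\cite{Be}). In both cases the complexified first factor is the $\mathfrak{sl}_2$ of a long root. The centralizer of a circle in this factor is thus a real form of the Levi subgroup of type $C_3$, respectively $A_5$. So $S=Sp(2,1)$, respectively $S=SL(3,\mathbb H)$.

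In all four cases, Proposition \ref{isolated} shows that $\mathcal I(G)$ is infinite. Take the elements $x_\pi$ of Corollary \ref{dual}, for $\pi\in\mathcal I(G)$ nontrivial. They are linearly independent, as the indices show. They restrict to zero in $R(K)$ because they lie in $(1-\gamma)R(G)$, and $\varepsilon(x_\pi)=\ind_t(x_\pi)=0$. This proves (i).

Let $k$ be as in Lemma \ref{power}. The indices factor through $R(G)/\m^k$, so this group has infinite rank. It has a finite filtration with quotients $\Z$ and $\m^i/\m^{i+1}$ for $1\leq i<k$. Multiplication maps $(\m/\m^2)^{\otimes i}$ onto $\m^i/\m^{i+1}$. Hence $\m/\m^2$ has infinite rank. If $\m$ were a finitely generated ideal, $\m/\m^2$ would be a finitely generated module over $R(G)/\m=\Z$. So $R(G)$ is not Noetherian and, being commutative, it is not a finitely generated ring. This proves (ii).

\end{document}
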